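\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}{Claim}
\newcommand{\mad}{\operatorname{mad}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}

\title{Decomposition of graphs with bounded\\ maximum average degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is $(d,h)$-decomposable if its edges can be split between a $d$-degenerate graph and a graph of maximum degree at most $h$. We prove that every simple graph with maximum average degree less than $4$ is $(2,1)$-decomposable, and that $4$ is best possible. More generally, the sharp bound for $(d,h)$-decomposability is $2(d+1)(h+1)/(h+2)$ if $h\ge d-1$, and is $d+h+1$ if $h\le d-1$ and $d+h$ is odd. For the other pairs of positive integers it lies strictly between $d+h$ and $d+h+1$. This strengthens the theorem of Xu and Zhu on triangle-free planar graphs and, for simple graphs, the theorem of Laso\'n, Bosek, Gutowski and Przyby\l o on graphs of bounded arboricity.
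\end{abstract}

\section{Introduction}

A graph $G$ is \emph{$(d,h)$-decomposable} if it has a subgraph $H$ with $\Delta(H)\le h$ such that $G-E(H)$ is $d$-degenerate. Such a graph is $h$-defective $(d+1)$-choosable, and the same subgraph $H$ works for every list assignment. Cho, Choi, Kim, Park, Shan and Zhu \cite{Cho} showed that planar graphs are $(4,1)$-, $(3,2)$- and $(2,6)$-decomposable. Xu and Zhu \cite{XZ} showed that triangle-free planar graphs are $(2,1)$-decomposable, which strengthens a coloring theorem of \v{S}krekovski \cite{Sk}.

Recently Laso\'n, Bosek, Gutowski and Przyby\l o \cite{LBGP} replaced planarity by arboricity. They proved that if every $n$-vertex subgraph of a multigraph has at most $k(n-1)$ edges, then the multigraph is $(d,h)$-decomposable whenever $d\ge k$ and $d+h\ge 2k-1$. They observed that $2k$-regular graphs and $K_{k+1,k(k+1)}$, which have $kn$ edges, are not $(k,k-1)$-decomposable. They also gave a multigraph showing that $k(n-1)$ cannot be replaced by $kn-1$.

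We show that for simple graphs it can. Let $\mad(G)$ be the maximum average degree of a subgraph of $G$. The first case of our result is the following.

\begin{theorem}\label{thm:four}
Every simple graph $G$ with $\mad(G)<4$ is $(2,1)$-decomposable.
\end{theorem}

From now on, graphs are finite and simple. Let $\mu(d,h)$ be the infimum of $\mad(G)$ over the graphs $G$ that are not $(d,h)$-decomposable. Kim, Kostochka, West, Wu and Zhu \cite{KKWWZ} proved that $\mu(1,h)=4(h+1)/(h+2)$. Hendrey and Wood \cite{HW} proved that graphs with $\mad(G)<2(d+1)(h+1)/(h+2)$ are $h$-defective $(d+1)$-choosable. Part (1) of the next theorem extends the first result to larger $d$, and strengthens the second in the range $h\ge d-1$.

\begin{theorem}\label{thm:mu}
Let $d$ and $h$ be positive integers.
\begin{enumerate}
\item[(1)] If $h\ge d-1$, then $\displaystyle \mu(d,h)=\frac{2(d+1)(h+1)}{h+2}$.
\item[(2)] If $h\le d-1$ and $d+h$ is odd, then $\mu(d,h)=d+h+1$.
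\item[(3)] If $h\le d-2$ and $d+h$ is even, then $\displaystyle d+h+\frac{4}{d+h+4}\le \mu(d,h)<d+h+1$.
\end{enumerate}
\end{theorem}

Thus $\lfloor\mu(d,h)\rfloor$ is known for all $d$ and $h$. We do not determine the exact value in case (3), where the formula of case (2) fails.

The main step is the following theorem, which contains Theorem \ref{thm:four} and also restricts what can happen at the threshold.

\begin{theorem}\label{thm:boundary}
Assume $k\ge2$ and $\mad(G)\le 2k$. If $G$ is not $(k,k-1)$-decomposable, then $G$ has a subgraph of average degree exactly $2k$ that is regular or bipartite.
\end{theorem}

\begin{corollary}
Every planar graph with at most seven triangles is $(2,1)$-decomposable, and seven is best possible. A graph embeddable in the torus or the Klein bottle is $(3,2)$-decomposable if and only if it has no $6$-regular subgraph.
\end{corollary}

\begin{proof}
A connected plane graph with $n\ge4$ vertices, $e$ edges and at most seven triangles satisfies $2e\ge4(e-n+2)-7$, so $e<2n$. Hence Theorem \ref{thm:four} applies. The octahedron has eight triangles and is $4$-regular, so it is not $(2,1)$-decomposable.

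On the torus and the Klein bottle, graphs have average degree at most $6$ and bipartite graphs have average degree at most $4$. Apply Theorem \ref{thm:boundary} with $k=3$, and note that a $6$-regular graph is not $(3,2)$-decomposable.
\end{proof}

Theorem \ref{thm:mu} follows from Theorem \ref{thm:boundary} and two lemmas, whose proofs are given in the last section. The first is due to Laso\'n et al.

\begin{lemma}[\cite{LBGP}]\label{lem:shift}
If $h\ge1$, then every $(d,h)$-decomposable graph is $(d+1,h-1)$-decomposable.
\end{lemma}

\begin{lemma}\label{lem:dragon}
Let $k$ and $t$ be positive integers. If $\mad(G)<2k+\frac{2t}{k+t+1}$, then $G$ has a subgraph $R$ with $\Delta(R)\le t$ and $\mad(G-E(R))<2k$.
\end{lemma}

Lemma \ref{lem:dragon} is a variant of the Nine Dragon Tree Theorem of Jiang and Yang \cite{JY} and of its pseudoforest analogue by Fan, Li, Song and Yang \cite{FLSY}. The former, combined with \cite{LBGP}, gives a version of Theorem \ref{thm:mu}(1) under a stronger hypothesis on the fractional arboricity. The latter gives only $\mad(G-E(R))\le 2k$, and we need the strict inequality.

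\begin{proof}[Proof of Theorem \ref{thm:mu}]
A graph with $\mad(G)<2k$ is $(k,k-1)$-decomposable: for $k=1$ it is a forest, and for $k\ge2$ we use Theorem \ref{thm:boundary}. By Lemma \ref{lem:shift}, it is $(d,h)$-decomposable whenever $d+h=2k-1$ and $0\le h\le d-1$. This gives the lower bound in (2), and in (1) when $h=d-1$.

For (1) with $h\ge d$, apply Lemma \ref{lem:dragon} with $k=d$ and $t=h+1-d$, noting that $2k+\frac{2t}{k+t+1}=\frac{2(d+1)(h+1)}{h+2}$. Then add $R$ to the bounded-degree part of a $(d,d-1)$-decomposition of $G-E(R)$. For (3), do the same with $k=(d+h)/2$, $t=1$ and a $(d,h-1)$-decomposition of $G-E(R)$.

We turn to the upper bounds. The graph $K_{d+1,(d+1)(h+1)}$ has maximum average degree $\frac{2(d+1)(h+1)}{h+2}$. A subgraph $H$ with $\Delta(H)\le h$ has at most $(d+1)h$ edges, so it misses $d+1$ vertices of the larger side, and a copy of $K_{d+1,d+1}$ survives its removal. This proves (1). The graph $K_{d+h+2}$ proves (2).

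In case (3), the number $p=d+h+1$ is odd. Let $J$ be the complement of the disjoint union of a $3$-vertex path and $(p-1)/2$ edges. One vertex of $J$ has degree $p-1$ and the others have degree $p$. Take $d+1$ copies of $J$ and join a new vertex $v$ to the vertex of degree $p-1$ in each copy. The resulting graph $G$ is connected, has maximum degree $p$ and is not regular, so $\mad(G)<p$. Assume $H\subseteq G$ and $\Delta(H)\le h$. If $H$ has no edge at $v$, then $G-E(H)$ has minimum degree at least $d+1$. If $H$ has an edge from $v$ to a copy of $J$, then that copy minus $E(H)$ has minimum degree at least $d+1$. So $G$ is not $(d,h)$-decomposable.
\end{proof}

We write $d_G(v)$ for the degree of $v$, and $e(X)$ for the number of edges with both ends in $X$. In an orientation $D$, the out-degree and in-degree of $v$ are $d^+_D(v)$ and $d^-_D(v)$. For a function $g$ on vertices, $g(X)=\sum_{v\in X}g(v)$. We use Hakimi's theorem \cite{Hak}: $G$ has an orientation with all out-degrees at most $k$ if and only if $\mad(G)\le2k$.

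\section{Special configurations}

In this section and the next, $k\ge2$ is fixed and $h=k-1$. To use induction, we give each vertex its own bound on its degree in $H$. These bounds, the potential $\rho$ below and the reduction in Lemma \ref{lem:critical} also appear in \cite{LBGP}, where the potential is kept positive. We allow it to vanish, and study the obstructions that then arise.

\begin{definition}
A \emph{configuration} is a pair $(G,c)$, where $G$ is a graph and $c:V(G)\to\{0,1,\dots,h\}$. It is \emph{decomposable} if $G$ has a subgraph $H$ such that $d_H(v)\le c(v)$ for all $v$ and $G-E(H)$ is $k$-degenerate. It is \emph{critical} if it is not decomposable but its restriction to each proper subgraph of $G$ is. An orientation $D$ of $G$ is \emph{admissible} if $d^+_D(v)\le c(v)+1$ for all $v$. The configuration is \emph{feasible} if it has an admissible orientation.
\end{definition}

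A vertex $v$ is \emph{full} if $c(v)=0$. It is \emph{low} if $d_G(v)\le k+c(v)$, and \emph{high} otherwise.

\begin{lemma}\label{lem:critical}
Assume $(G,c)$ is critical. Then $G$ is connected and $\delta(G)\ge k+1$, so no low vertex is full. If $v$ is low, $a$ is a neighbor of $v$ that is not full, and $c'$ is obtained from $c$ by lowering $c(a)$ by one, then $(G-av,c')$ is not decomposable.
\end{lemma}

\begin{proof}
The first assertion is immediate. Suppose $H$ shows that $(G-av,c')$ is decomposable, and choose $H$ with fewest edges. If $d_H(v)=c(v)\ge1$, then $v$ has degree at most $k-1$ in $G-av-E(H)$, so an edge at $v$ can be dropped from $H$. Hence $d_H(v)<c(v)$, and $H+av$ shows that $(G,c)$ is decomposable, a contradiction.
\end{proof}

For a vertex $v$ and a vertex set $X$, let
\begin{align*}
m(v)&=h-c(v), & \ex(v)&=\max\{0,\ d_G(v)-k-1-c(v)\},\\
\ch(v)&=d_G(v)-2c(v)-2, & \rho(X)&=c(X)+|X|-e(X).
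\end{align*}
A subscript indicates the configuration when necessary. The function $\rho$ is submodular, and $\ch(V(G))=-2\rho(V(G))$. In a critical configuration,
\begin{equation}\label{eq:charge}
\ch(v)=m(v)+\ex(v)\ \text{ if $v$ is high},\qquad \ch(v)\ge m(v)+\ex(v)-h\ \text{ if $v$ is low}.
\end{equation}
Indeed, a low vertex has $\ex(v)=0$ and $\ch(v)\ge k-1-2c(v)=2m(v)-h$.

We call $(G,c)$ a \emph{circuit} if $\rho(V(G))=0$ and $\rho(X)>0$ for each nonempty proper subset $X$ of $V(G)$. If $D$ is admissible, then $\rho(X)$ equals $\sum_{v\in X}(c(v)+1-d^+_D(v))$ plus the number of arcs leaving $X$. So $(G,c)$ is a circuit if and only if $D$ is strongly connected and $d_D^+(v)=c(v)+1$ for all $v$. In that case any edge can be given either direction, by reversing a directed cycle if necessary.

\begin{definition}
Assume $(G,c)$ is a circuit.
\begin{itemize}
\item It is an \emph{$\cR$-configuration} if $G$ is $2k$-regular and $c(v)=h$ for all $v$.
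\item It is a \emph{$\cB$-configuration} if $G$ has a bipartition $(S,L)$ such that $c(v)=h$ for all $v\in S$ and all vertices of $L$ are high. It is \emph{balanced} if moreover $\ex(L)=0$.
\end{itemize}
\end{definition}

\begin{observation}\label{obs:mod}
In a $\cB$-configuration, if $Z$ contains all neighbors of the vertices of $Z\cap L$, then
$$\rho(Z)=k\,(|Z\cap S|-|Z\cap L|)-\ex(Z\cap L).$$
In particular, if $\ex(L)<k$, then the configuration is balanced and $|S|=|L|$.
\end{observation}

\begin{proof}
We have $e(Z)=\sum_{u\in Z\cap L}(k+c(u)+1+\ex(u))$, and $c+1=k$ on $S$. For the second assertion take $Z=V(G)$, which shows that $k$ divides $\ex(L)$.
\end{proof}

We shall prove the following statement about configurations.

\begin{theorem}\label{thm:tech}
Every feasible critical configuration is an $\cR$-configuration or a $\cB$-configuration.
\end{theorem}

To deduce Theorem \ref{thm:boundary}, let $G'$ be a minimal subgraph of $G$ that is not $(k,k-1)$-decomposable, and let $c\equiv h$. Then $(G',c)$ is critical, and it is feasible by Hakimi's theorem. So $G'$ is regular or bipartite, and $\rho(V(G'))=0$ says that its average degree is $2k$.

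\section{Proof of Theorem \ref{thm:tech}}

Suppose the theorem fails, and let $(G,c)$ be a counterexample with fewest edges. A configuration is \emph{small} if it is feasible, critical and has fewer edges than $G$. Thus each small configuration is an $\cR$- or a $\cB$-configuration.

Let $(F,f)$ be either $(G,c)$ or a small configuration, and let $D$ be an admissible orientation of it. An arc $(a,v)$ of $D$ is \emph{active} if $v$ is low and $a$ is not full. For such an arc, let $X(a,v)$ be the set of vertices reachable from $a$ in $D-(a,v)$. Let $K(a,v)$ be the configuration with graph $F[X(a,v)]-av$ and with the function obtained from $f$ by lowering $f(a)$ by one.

\begin{claim}\label{cl:piece}
$K(a,v)$ is a small $\cB$-configuration with $a\in L$, and it does not depend on $D$. The restriction of $D$ to it is strongly connected, and $d^+_D(u)=f(u)+1$ for all $u\in X(a,v)$.
\end{claim}

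\begin{proof}
Let $f'$ be the lowered function. By Lemma \ref{lem:critical}, some restriction $K$ of $(F-av,f')$ is critical. It contains $a$, because $(F,f)$ is critical. The restriction of $D$ to $K$ is admissible, so $K$ is small. Since $f'(a)<h$, it is a $\cB$-configuration with $a\in L$.

As $K$ is a circuit, the restriction of $D$ to $K$ is strongly connected and has out-degree $f'(u)+1$ at each vertex $u$. Hence $K$ contains every arc of $D-(a,v)$ whose tail is in $K$. Therefore $K=K(a,v)$, and $K$ was chosen without reference to $D$.
\end{proof}

Two consequences will be used often. First, if $v\notin X(a,v)$, then $\rho_F(X(a,v))=1$. Second, for each vertex of $K=K(a,v)$, including $a$, its degree minus its function value is no larger in $K$ than in $(F,f)$. Hence $\ex_K\le\ex_F$, and a vertex of $K$ that is low in $(F,f)$ is low in $K$ and lies on the side $S$ of $K$.

If $(F,f)$ is small, then each edge can be given either direction, so $K(a,v)$ is defined for every low vertex $v$ and every neighbor $a$ of $v$ that is not full. The next two claims concern small balanced configurations.

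\begin{claim}\label{cl:balanced}
Assume $(F,f)$ is a small balanced $\cB$-configuration with bipartition $(S,L)$. Let $X=X(a,v)$ and $X'=X(a',v')$.
\begin{enumerate}
\item[(1)] $K(a,v)$ is balanced, has bipartition $(S\cap X,L\cap X)$, and contains every edge of $F-av$ with an end in $L\cap X$.
\item[(2)] If $v\in X$, then $X=V(F)$.
\item[(3)] If $v\notin X$, $v'\notin X'$ and $X\cup X'\ne V(F)$, then $X$ and $X'$ are disjoint or one contains the other.
\end{enumerate}
\end{claim}

\begin{proof}
Since $v$ is low, $a\in L$. As $K(a,v)$ is connected, its bipartition is the stated one. A vertex of $L\cap X$ is high in $K(a,v)$ and has $\ex_F=0$, so it keeps all its edges other than $av$. This proves (1). If $v\in X$, then no arc leaves $X$, which gives (2).

For (3), assume $Z=X\cap X'$ is nonempty. By submodularity, $1\le\rho(Z)\le 2-\rho(X\cup X')\le1$. If $a\in Z$, then $Z$ has potential $0$ in the circuit $K(a,v)$, so $Z=X$. Similarly, if $a'\in Z$, then $Z=X'$. Otherwise, by (1), $Z$ contains all neighbors of the vertices of $Z\cap L$. Then $k$ divides $\rho(Z)=1$ by Observation \ref{obs:mod}, a contradiction.
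\end{proof}

The next claim is where the absence of parallel edges is essential.

\begin{claim}\label{cl:surplus}
Assume $(F,f)$ is a small balanced $\cB$-configuration with bipartition $(S,L)$ and $m(V(F))\ge1$. Let $T$ be a proper subset of $L$ consisting of full vertices, and let $S(T)$ be the set of vertices of $S$ all of whose neighbors are in $T$. Then
$$m(V(F))-h\,|S(T)|\ge kh+1.$$
\end{claim}

\begin{proof}
We use induction on $|E(F)|$. Write $M=m(V(F))$. If all vertices of $L$ are full, then $M=h|L|=h|S|$. A vertex of $L\setminus T$ has $k+1$ distinct neighbors, none of them in $S(T)$, so $M-h|S(T)|\ge(k+1)h\ge kh+1$. Otherwise we may enlarge $T$ and assume that it is the set of all full vertices.

Each vertex of $T$ has degree $k+1$, and each vertex of $S(T)$ has degree at least $k+1$. Since $F$ is connected and $T\ne L$, either $T=S(T)=\emptyset$ or $|S(T)|<|T|$. In both cases $M>h|S(T)|$. On the other hand, $\ch(V(F))=0$ gives $M=\sum_{s\in S}(2k-d_F(s))$, and each term is at most $h$. Hence some $v\in S\setminus S(T)$ has degree less than $2k$, and so is low.

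As long as $v$ has a neighbor $a$ that is not full and satisfies $v\in X(a,v)$, replace the current configuration by $K(a,v)$. By Claim \ref{cl:balanced}, each step deletes one edge at $v$, lowers the function at the other end of that edge, and yields a small balanced configuration on the same vertex set. Let $F^*$ be the final configuration, reached after $j$ steps. The degree of $v$ starts at most $k+h$ and stays at least $k+1$, so $j\le h-1$. Put $m^*=m_{F^*}$; then $m^*(V(F))=M+j$. The vertices of $T\cup S(T)$ keep their neighborhoods.

Let $a_1,\dots,a_r$ be the neighbors of $v$ in $F^*$ outside $T$. They are not full in $F^*$. If $r=0$, then $j\ge1$ because $v\notin S(T)$. The induction hypothesis for $F^*$ and $T$ then gives $M+j-h(|S(T)|+1)\ge kh+1$, and we are done.

Assume $r\ge1$, and let $X_i=X(a_i,v)$, computed in $F^*$. No $X_i$ contains $v$. So by Claim \ref{cl:balanced}(1), $a_l\notin X_i$ for $l\ne i$, and by Claim \ref{cl:balanced}(3) the sets $X_i$ are pairwise disjoint. The induction hypothesis for $K(a_i,v)$ and $T\cap X_i$ gives
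$$m^*(X_i)-h\,|S(T)\cap X_i|\ge kh.$$
Let $Y=V(F)\setminus\bigcup_iX_i$. By Claim \ref{cl:balanced}(1), no vertex of $Y$ has a neighbor in $T\cap X_i$. Counting the edges at $T\cap Y$, we obtain
$$(k+1)\,|T\cap Y|\ge(k+1)\,|S(T)\cap Y|+|N_{F^*}(v)\cap T|.$$
As $m^*(Y)\ge h|T\cap Y|$, the number $m^*(Y)-h|S(T)\cap Y|$ is nonnegative. It is at least $h$ if $v$ has a neighbor in $T$, which is the case when $r=1$. Summing over $X_1,\dots,X_r,Y$ gives
$$M+j-h|S(T)|\ge\min\{2kh,\ kh+h\}=kh+h.$$
Since $j\le h-1$, the claim follows.
\end{proof}

We now return to $(G,c)$. In the rest of this section, the words low, high and full refer to $(G,c)$ unless stated otherwise. Fix an admissible orientation of it, and let $\cD$ be the set of orientations obtained from this one by repeatedly reversing directed cycles. All members of $\cD$ have the same out-degrees and the same strong components, and for each vertex set they have the same number of leaving arcs.

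If they are strongly connected, let $W=V(G)$. Otherwise, let $W$ be the set of vertices outside the strong components that have no leaving arc. In both cases $W$ is nonempty and no arc enters $W$. A \emph{piece of $D\in\cD$} is a set $X(a,v)$, where $(a,v)$ is an active arc of $D$ with $a\in W$. It lies in a strong component, and hence in $W$. A \emph{piece} is a piece of some member of $\cD$.

\begin{claim}\label{cl:laminar}
Let $D\in\cD$. Every piece $X(a,v)$ of $D$ avoids $v$. Any two pieces of $D$ are disjoint or one contains the other.
\end{claim}

\begin{proof}
Let $X=X(a,v)$, and let $(S,L)$ be the bipartition of $K=K(a,v)$. Suppose $v\in X$. Then $X$ is a strong component with no leaving arc. It meets $W$, so $X=V(G)$, and $(G,c)$ is a circuit by Claim \ref{cl:piece}. As $a\in L$ and $v\in S$, the pair $(S,L)$ is a bipartition of $G$, and $(G,c)$ is a $\cB$-configuration, a contradiction.

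Now let $X'=X(a',v')$ be a piece of $D$, and let $(S',L')$ be the bipartition of $K'=K(a',v')$. Suppose $Z=X\cap X'$ is nonempty and differs from both $X$ and $X'$. Since $D[X]$ is strongly connected, it has an arc from $Z$ to $X\setminus X'$. The only arc leaving $X'$ is $(a',v')$, so $a'\in Z$ and $v'\in X\setminus X'$. Likewise $a\in Z$ and $v\in X'\setminus X$. Hence $X\cup X'$ is a strong component with no leaving arc. As before, $X\cup X'=V(G)$ and $(G,c)$ is a circuit. Moreover, every edge of $G$ lies in $K$ or in $K'$.

A directed path in $D[X]$ from a vertex of $Z$ to $v'$ first leaves $Z$ along $(a',v')$. So $G[Z]$ is connected. Since $v'$ is low, $v'\in S$, and therefore $a'\in L$. Also $a'\in L'$, so the two bipartitions agree on $Z$. Thus $(G,c)$ is a $\cB$-configuration with bipartition $(S\cup S',L\cup L')$, a contradiction.
\end{proof}

It follows that, in every member of $\cD$, exactly one arc leaves any given piece.

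Our counting arguments all take the following form. Let $D\in\cD$ and $Z\subseteq V(G)$. Let $\cF$ be a family of disjoint pieces contained in $Z$, each with $\ch>h$, and let $Z'$ be the set of vertices of $Z$ in no member of $\cF$. A \emph{donor} is a member of $\cF$ or a full vertex of $Z'$. A donor is \emph{idle} if no arc of $D$ goes from it to a low vertex of $Z'$.

\begin{claim}\label{cl:count}
Assume each low vertex of $Z'$ is the head of an arc of $D$ leaving a donor. Let $i$ be the number of idle donors, and let $N$ be the set of vertices of $Z'$ that are not full. Then
$$\ch(Z)\ge hi+\ex(Z')+m(N),$$
and the inequality is strict if $\cF\ne\emptyset$.
\end{claim}

\begin{proof}
At most one arc leaves each donor. So if there are $p$ donors, then $Z'$ has at most $p-i$ low vertices. Now use \eqref{eq:charge}, together with $m(u)=h$ for full vertices $u$ and $\ch>h$ for the members of $\cF$.
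\end{proof}

\begin{claim}\label{cl:key}
Every piece $X$ satisfies $\ch(X)>h$.
\end{claim}

\begin{proof}
Suppose $X=X(a,v)$ is an inclusion-minimal piece with $\ch(X)\le h$. Let $(S,L)$ be the bipartition of $K=K(a,v)$, and let $\cD'$ be the set of members of $\cD$ containing $(a,v)$. Since $K$ is a circuit, each edge of $K$ takes both directions in members of $\cD'$.

A \emph{subpiece} is a piece $X(b,s)$ such that $bs$ is an edge of $K$, $s$ is low and $b$ is not full. Apply Claim \ref{cl:laminar} to a member of $\cD'$ containing $(b,s)$. It shows that $X(b,s)$ is a proper subset of $X$, so $\ch(X(b,s))>h$. Also $a\notin X(b,s)$, as otherwise $v\in X(b,s)\subseteq X$.

For $D\in\cD'$, let $\cF_D$ consist of the maximal sets among the subpieces $X(b,s)$ with $(b,s)\in D$. These sets are disjoint by Claim \ref{cl:laminar}. A low vertex of $X$ has degree at least $k+1$ in $K$ and out-degree at most $k$. So it is the head of an arc of $K$, and the tail of that arc is full or lies in a member of $\cF_D$. Hence Claim \ref{cl:count} applies to $D$, to $Z=X$, and to any family of disjoint subpieces that covers the members of $\cF_D$.

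\medskip\noindent
\emph{Step 1. $K$ is balanced.}
By Observation \ref{obs:mod}, it is enough to show that $\ex(X)\le h$. Let $U$ consist of the low vertices of $X$, the full vertices of $X$ and the vertices of all subpieces. If $U=\emptyset$, then $\ex(X)\le\ch(X)\le h$ by \eqref{eq:charge}.

Assume $U\neq\emptyset$. The vertex $a$ is high since $a\in L$, so $a\notin U$. Hence $K$ has an edge $xy$ with $x\in U$ and $y\notin U$. The vertex $x$ is not low, because every neighbor in $K$ of a low vertex is in $U$. Choose $D\in\cD'$ containing $(x,y)$.

Suppose $x$ lies in a subpiece $X'$. Then $(x,y)$ is the only arc leaving $X'$. Each member of $\cF_D$ is strongly connected in $D$ and avoids $y$, so it is contained in $X'$ or disjoint from $X'$. Apply Claim \ref{cl:count} to the family consisting of $X'$ and the members of $\cF_D$ disjoint from it. The donor $X'$ is idle, so $\ch(X)>h$, a contradiction.

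Thus $x$ is full and lies in no subpiece, and so it is an idle donor for the family $\cF_D$. Since $\ch(X)\le h$, Claim \ref{cl:count} gives $\cF_D=\emptyset$ and $\ex(X)=0$.

\medskip\noindent
\emph{Step 2. There is no subpiece.}
A subpiece $X(b,s)$ avoids $a$, so it is also the set $X(b,s)$ computed in $K$. By Step 1 and Claim \ref{cl:balanced}(3), the maximal subpieces are pairwise disjoint. Suppose $X'=X(b,s)$ is one of them. Since $K$ has a strongly connected orientation, it has an edge $xy\ne bs$ with $x\in X'$ and $y\notin X'$. By Claim \ref{cl:balanced}(1), $x\in S$. So $y\in L$, and $y$ is high. Choose $D\in\cD'$ containing $(x,y)$, and apply Claim \ref{cl:count} to the family of all maximal subpieces. The donor $X'$ is idle, so $\ch(X)>h$, a contradiction.

\medskip\noindent
\emph{Step 3.}
Let $T$ be the set of full vertices of $X$. Then $T\subseteq L\setminus\{a\}$. By Step 2, every low vertex of $X$ belongs to the set $S(T)$ computed in $K$. Since $m_K(X)=m(X)+1$, \eqref{eq:charge} and Claim \ref{cl:surplus} give
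$$\ch(X)\ge m(X)-h|S(T)|\ge kh>h,$$
a contradiction.
\end{proof}

To finish, take any $D\in\cD$, and let $\cF$ be the family of maximal pieces of $D$. Each low vertex of $W$ is the head of some arc. The tail of this arc is in $W$, and it is full or lies in a member of $\cF$. By Claims \ref{cl:laminar} and \ref{cl:key}, we may apply Claim \ref{cl:count} with $Z=W$, and so $\ch(W)\ge0$.

On the other hand, $\ch(u)\le d^-_D(u)-d^+_D(u)$ for every vertex $u$, and no arc enters $W$. Hence $\ch(W)=0$ and no arc leaves $W$. As $G$ is connected, $W=V(G)$. Thus $D$ is strongly connected and $\rho(V(G))=0$, so $(G,c)$ is a circuit.

Now Claim \ref{cl:count} shows that, for every $D\in\cD$, there is no active arc and no idle full vertex. It also shows that $\ex(V(G))=0$, and that $c(u)=h$ whenever $u$ is not full. Every edge takes both directions in members of $\cD$. Therefore all neighbors of a low vertex are full, and all neighbors of a full vertex are low.

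If $G$ has a low or a full vertex, then by connectivity the low vertices and the full vertices form a bipartition of $G$, and $(G,c)$ is a $\cB$-configuration. Otherwise every vertex has $c=h$ and degree $2k$, and $(G,c)$ is an $\cR$-configuration. This contradiction proves Theorem \ref{thm:tech}. \qed

\section{Proofs of Lemmas \ref{lem:shift} and \ref{lem:dragon}}

We include a short proof of Lemma \ref{lem:shift} to keep the paper self-contained.

\begin{proof}[Proof of Lemma \ref{lem:shift}]
Assume $\Delta(H)\le h$, and order $V(G)$ so that each vertex has at most $d$ earlier neighbors in $G-E(H)$. By K\H{o}nig's edge-coloring theorem, the bipartite double cover of $H$ has a matching covering all its vertices of degree $h$. This matching projects to disjoint paths and cycles of $H$ that cover all vertices of degree $h$, and no such vertex is an end of a path with more than one edge.

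From each path and each even cycle, take alternate edges starting with the first. From each odd cycle, take the two edges at its earliest vertex and a perfect matching of the remaining vertices. The chosen edges cover all vertices of degree $h$ in $H$, and they join each vertex to at most one earlier vertex. Removing them from $H$ gives a $(d+1,h-1)$-decomposition.
\end{proof}

The next proof adapts the path reversal and the lexicographic choice of an exploration order used in \cite{JY}; see also \cite{GM}.

\begin{proof}[Proof of Lemma \ref{lem:dragon}]
A \emph{coloring} is a partition of $E(G)$ into red and blue edges such that each nonempty vertex set $Y$ spans at most $k|Y|-1$ blue edges. We call $Y$ \emph{tight} if equality holds. By supermodularity, the union of two intersecting tight sets is tight. Let $r(v)$ be the red degree of $v$. The \emph{overflow} of a coloring is $\sum_v\max\{0,r(v)-t\}$. Choose a coloring with minimum overflow and, subject to this, with fewest red edges. Suppose for a contradiction that $r(z)>t$ for some vertex $z$.

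Each red edge has both ends in a common tight set, since otherwise it could be made blue. So $z$ lies in a maximal tight set $V_0$, and no red edge leaves $V_0$. Any coloring of $G[V_0]$ may be substituted for the present one on $G[V_0]$. Indeed, $Y\cup V_0$ spans at most $k|Y\setminus V_0|$ blue edges outside $G[V_0]$, so a set $Y$ meeting $V_0$ still spans at most $(k|Y\cap V_0|-1)+k|Y\setminus V_0|$ blue edges. We may therefore replace $G$ by $G[V_0]$ and assume that $V(G)$ is tight.

An orientation of the blue edges is \emph{rooted} if $z$ has out-degree $k-1$, all other vertices have out-degree $k$, and $z$ is reachable from every vertex. By Hakimi's theorem, the blue edges have an orientation with all out-degrees at most $k$. Exactly one vertex then has out-degree $k-1$. It is reachable from every vertex, as otherwise some set $Y$ would span $k|Y|$ blue edges. Reversing a path from $z$ to this vertex gives a rooted orientation. Conversely, a red--blue partition with a rooted orientation is a coloring, because each nonempty set contains $z$ or has a leaving arc.

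An \emph{exploration} is a sequence $z=v_1,\dots,v_n$ of distinct vertices in which each $v_i$ with $i>1$ has an earlier red neighbor or an earlier in-neighbor. Choose a coloring of minimum overflow with $r(z)>t$, a rooted orientation, and an exploration that cannot be extended, so that $(r(v_1),\dots,r(v_n))$, padded with zeros to length $|V(G)|$, is lexicographically smallest.

A vertex $v_i$ with $i>1$ is an \emph{entry} if it has no earlier red neighbor. For each entry, fix an earlier in-neighbor as its \emph{parent}. An entry is \emph{light} if its red degree is less than $t$. Let $A$ consist of $z$ and the parents of the light entries.

We claim that every vertex of $A$ has red degree at least $t$, and that no red edge joins two vertices of $A$. Suppose not. Then for some $x\in A$, either
\begin{enumerate}
\item[(a)] $r(x)<t$, or
\item[(b)] $x$ has a later red neighbor $x'\in A$.
\end{enumerate}
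In case (b), let $y'$ be a light entry with parent $x'$. Make $x'y'$ red, and turn $xx'$ into a blue arc $(x',x)$. If $x=z$, this gives a rooted orientation and a smaller overflow. So in both cases $x\ne z$, and $x$ is the parent of a light entry $y$. Make $xy$ red, and let $D_1$ be the resulting orientation of the blue edges.

In case (b), the vertices $x,x',y,y'$ are distinct, since $x'$ is not an entry and $y,y'$ are later than their respective parents. So in both cases no vertex contributes more to the overflow than before. The red degrees of the vertices before $x$ are unchanged, and so are the edges among $x$ and these vertices. The out-degree of $x$ has dropped by one, the other out-degrees are unchanged, and every vertex can reach $z$ or $x$ in $D_1$.

Let $v_i$ be the earliest vertex that can reach $x$ in $D_1$, possibly $x$ itself. Reverse a directed path $P$ from $v_i$ to $x$. Now it is $v_i$ whose out-degree has dropped by one, and every vertex can reach $z$ or $v_i$. If $v_i=z$, turn a red edge at $z$ into a blue arc leaving $z$. This gives a rooted orientation and a smaller overflow, a contradiction.

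So $i>1$. By its choice, $v_i$ has no earlier in-neighbor in $D_1$, and hence it has an earlier red neighbor $v_l$. Turn $v_iv_l$ into a blue arc $(v_i,v_l)$. The vertex $v_l$ cannot reach $x$ in $D_1$, so it reaches $z$ by a path avoiding $P$. Thus the new orientation is rooted. The overflow cannot have decreased, so $v_l\ne z$ and still $r(z)>t$. As $P$ contains no vertex before $v_i$, the sequence $v_1,\dots,v_l$ is still an exploration. Its red degrees are unchanged, except that $r(v_l)$ has dropped. Extending it contradicts the lexicographic choice, and the claim is proved.

Let $X=\{v_1,\dots,v_n\}$. No red edge and no arc leaves $X$. So $X$ spans $k|X|-1$ blue edges, and it spans $q\ge t|A|+1$ red edges by the claim. Let $B$ consist of $z$ and the entries that are not light. No red edge joins two vertices of $B$, so $q\ge t|B|+1$. There are at most $k|A|-1$ light entries. Every other vertex of $X\setminus B$ has an earlier red neighbor, so there are at most $q$ of those. Hence
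$$|X|\le q+|B|+k|A|-1\le(q-1)\,\frac{k+t+1}{t},$$
and therefore
$$e(X)=k|X|+q-1\ge\Big(k+\frac{t}{k+t+1}\Big)|X|.$$
This contradicts the bound on $\mad(G)$. So the minimum overflow is zero, and the red edges form the required subgraph $R$.
\end{proof}

\end{document}
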